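\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cDes}{\operatorname{cDes}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{On cyclic descents of rotated permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom, Elizalde and Roichman proved that the cyclic descent set and the position of the largest letter have the same joint distribution on the vertical and on the horizontal rotations of an inverse descent class. We give a short, elementary proof: up to inclusion-exclusion, both sides count the ways to deal a multiset into hands of prescribed sizes.

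We also prove directly that horizontal rotations of Schur-positive sets are cyclic Schur-positive. Together, the two arguments recover the cyclic Schur-positivity of vertically rotated inverse descent classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$, write $[n]:=\{1,\dots,n\}$, and let $\symm_n$ be the group of permutations of $[n]$, multiplied as functions. The \emph{descent set} of $\pi\in\symm_n$ and its \emph{cyclic descent set}, due to Cellini~\cite{Cellini}, are
\[
\Des(\pi):=\{i\in[n-1]:\pi(i)>\pi(i+1)\},\qquad
\cDes(\pi):=\{i\in[n]:\pi(i)>\pi(i+1)\},
\]
where $\pi(n+1)$ means $\pi(1)$. To a set $A\subseteq\symm_n$ one attaches the quasi-symmetric function
\[
\Q(A):=\sum_{\pi\in A}\F_{n,\Des(\pi)},\qquad\text{where}\quad
\F_{n,D}:=\sum_{\substack{i_1\le\dots\le i_n\\ j\in D\,\Rightarrow\, i_j<i_{j+1}}}y_{i_1}\cdots y_{i_n}.
\]
The set $A$ is \emph{Schur-positive} if $\Q(A)$ is a nonnegative combination of Schur functions. The search for such sets goes back to Gessel~\cite{Gessel} and Gessel and Reutenauer~\cite{GR}.

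Standard Young tableaux (SYT) of a skew shape other than a connected ribbon also have cyclic descent sets~\cite{ARR,Huang}; see Section~\ref{sec:tableaux}. This led Bloom, Elizalde and Roichman to the following notion, in which $\bx^I:=\prod_{i\in I}x_i$.

\begin{defn}[\cite{BER}]
A set $A\subseteq\symm_n$ is \emph{cyclic Schur-positive} (\emph{cSp}) if $\sum_{\pi\in A}\bx^{\cDes(\pi)}$ is a nonnegative integer combination of the polynomials $\sum_{T\in\SYT(\lambda/\mu)}\bx^{\cDes(T)}$, where $\lambda/\mu$ ranges over the skew shapes of size $n$ that are not connected ribbons.
\end{defn}

Their examples come from rotations. Let $c$ be the $n$-cycle $(1,2,\dots,n)$, let $C_n:=\langle c\rangle$, and regard $\symm_{n-1}$ as the stabilizer of $n$ in $\symm_n$. For $A\subseteq\symm_{n-1}$, the sets $AC_n$ and $C_nA$ consist of the \emph{horizontal} and the \emph{vertical rotations} of the elements of $A$, respectively. For $J\subseteq[n-2]$, the corresponding \emph{inverse descent class} is
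\[
D_{n-1,J}^{-1}:=\{\sigma\in\symm_{n-1}:\Des(\sigma^{-1})=J\}.
\]

The central result of~\cite{BER} (Theorem~\ref{thm:equid} below) is that the pair $(\cDes(\pi),\pi^{-1}(n))$ is equidistributed on $C_nD_{n-1,J}^{-1}$ and $D_{n-1,J}^{-1}C_n$. The other main result there (Theorem~\ref{thm:horizontal}) is that $AC_n$ is cSp whenever $A$ is Schur-positive. It follows that $C_nD_{n-1,J}^{-1}$ is cSp (Theorem~\ref{thm:vertical}), which settled conjectures from~\cite{ERgrid} and~\cite{AGRR}. We prove all three theorems in full.

The only earlier proof of Theorem~\ref{thm:equid} that we know is the one in~\cite{BER}. It fixes the position of $n$, relaxes the condition $\Des(\sigma^{-1})=J$ to a containment, and encodes the resulting permutations by words. We keep these steps. That proof goes on to split the permutations into two parts, sum over pairs of weak compositions, and rearrange the pieces by a chain of descent-preserving bijections on shuffles. We replace all of this by relaxing the condition on $\cDes$ to a containment as well. What remains is to sort the letters of a word within blocks of positions. For horizontal rotations this is the classical count of permutations with bounded descent set and inverse descent set by matrices with given margins (compare~\cite{Gessel} and~\cite[Chapter~7]{EC2}). The new point is that it also works for vertical rotations, provided that one particular block is sorted first. The proof uses neither tableaux nor symmetric functions, and no result from the literature. Like the original, it does not produce a $\cDes$-preserving bijection for general $J$.

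In~\cite{BER}, Theorem~\ref{thm:horizontal} is deduced from a general characterization of cSp sets and from the identity $\Q(AC_n)=s_1\Q(A)$, which Elizalde and Roichman~\cite{ERrot} proved by a jeu de taquin algorithm. We assume neither, and compare coefficients instead. The ideas in this part are not new. The shapes that appear are those of~\cite{ERrot}, the recovery of $\cDes$ from $\Des$ by rotation is the principle behind~\cite[Lemma~2.2]{ARR}, and the sum over rotations is in essence the monomial expansion of the fundamental cyclic quasi-symmetric functions in~\cite[Section~2]{AGRR}.

\section{Background}

\subsection{Rotations and blocks}

Whenever a rotation is involved, positions and values are reduced modulo $n$ into $[n]$. For $\sigma\in\symm_{n-1}$ and $k\in[n]$, exactly one horizontal and one vertical rotation of $\sigma$ have the letter $n$ in position $k$. They are $H_k\sigma:=\sigma c^{-k}$ and $V_k\sigma:=c^{-\sigma(k)}\sigma$, that is,
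\[
(H_k\sigma)(i)=\sigma(i-k),\qquad (V_k\sigma)(i)=\sigma(i)-\sigma(k).
\]
Thus every element of $AC_n$ is uniquely of the form $H_k\sigma$ with $\sigma\in A$ and $k\in[n]$, and every element of $C_nA$ is uniquely of the form $V_k\sigma$. Note also that
\begin{equation}\label{eq:shift}
\cDes(\pi c^{-k})=k+\cDes(\pi)\qquad(\pi\in\symm_n).
\end{equation}

Given $k\in I\subseteq[n]$, list the positions other than $k$ in the order
\[
k+1,\dots,n,1,\dots,k-1,
\]
and cut this list after each element of $I\setminus\{k\}$. We call the resulting $r=|I|$ sequences $B_1,\dots,B_r$ the \emph{blocks} of $(k,I)$. The last block may be empty.

If $\pi(k)=n$, then $k$ is a cyclic descent of $\pi$ and $k-1$ is not. All other comparisons in the definition of $\cDes(\pi)$ are between neighbors in the list. Moreover, $H_k\sigma$ takes the values $\sigma(1),\dots,\sigma(n-1)$ along the list. This proves the following.

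\begin{observation}\label{obs:blocks}
Let $k\in I\subseteq[n]$.
\begin{enumerate}
\item If $\pi(k)=n$, then $\cDes(\pi)\subseteq I$ if and only if $\pi$ increases along every block.
\item In particular, $\cDes(H_k\sigma)\subseteq I$ if and only if $\sigma$ increases on each of the successive intervals of $[n-1]$ of lengths $|B_1|,\dots,|B_r|$.
\end{enumerate}
\end{observation}

\subsection{Descents and cyclic descents of SYT}\label{sec:tableaux}

The facts in this subsection are not needed for Theorem~\ref{thm:equid}. For a SYT $T$ of size $n$, drawn in English notation, $\Des(T)$ is the set of those $i$ such that $i+1$ lies in a lower row than $i$. Gessel's expansion of a skew Schur function~\cite[Theorem~7.19.7]{EC2} is
\begin{equation}\label{eq:gessel}
s_{\lambda/\mu}=\sum_{T\in\SYT(\lambda/\mu)}\F_{n,\Des(T)}.
\end{equation}
For a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of nonnegative integers with sum $n$, let $y^\alpha:=y_1^{\alpha_1}\cdots y_r^{\alpha_r}$. By definition, the coefficient of this monomial in $\F_{n,D}$ is
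\begin{equation}\label{eq:coef}
[y^\alpha]\,\F_{n,D}=\begin{cases}1&\text{if every element of $D$ is a partial sum $\alpha_1+\dots+\alpha_j$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The definition of cSp sets presupposes the next result.

\begin{theorem}[{\cite[Theorem~1.1]{ARR}}]\label{thm:ARR}
If $\lambda/\mu$ has size $n$ and is not a connected ribbon, then there are a map $\cDes:\SYT(\lambda/\mu)\to2^{[n]}$ and a permutation $\psi$ of $\SYT(\lambda/\mu)$ such that, for all $T$,
\[
\cDes(T)\cap[n-1]=\Des(T),\qquad \cDes(\psi T)=1+\cDes(T),\qquad \emptyset\ne\cDes(T)\ne[n].
\]
\end{theorem}

Our arguments apply to any such map, including the explicit one of Huang~\cite{Huang}.

\section{Horizontal rotation closures}

For $\lambda\vdash n-1$, let $\lambda\oplus(1)$ be the skew shape formed by $\lambda$ and an isolated box to its northeast. This shape is disconnected, so Theorem~\ref{thm:ARR} applies to it, and its skew Schur function is $s_1s_\lambda$.

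\begin{theorem}[\cite{BER}]\label{thm:horizontal}
If $A\subseteq\symm_{n-1}$ is Schur-positive, then $AC_n$ is cSp. More precisely, if $\Q(A)=\sum_{\lambda\vdash n-1}m_\lambda s_\lambda$, then
\[
\sum_{\pi\in AC_n}\bx^{\cDes(\pi)}=\sum_{\lambda\vdash n-1}m_\lambda\sum_{T\in\SYT(\lambda\oplus(1))}\bx^{\cDes(T)}.
\]
\end{theorem}

\begin{proof}
The $m_\lambda$ are nonnegative integers. Let $\TTT$ consist of $m_\lambda$ copies of $\SYT(\lambda\oplus(1))$ for each $\lambda$. By inclusion-exclusion, it is enough to show that, for each $I\subseteq[n]$, the sets $AC_n$ and $\TTT$ have equally many elements with $\cDes\subseteq I$. Both numbers vanish for $I=\emptyset$. Both are unchanged when $I$ is replaced by $1+I$, by Equation~\eqref{eq:shift} and Theorem~\ref{thm:ARR}. So we may take $I=\{i_1<\dots<i_r=n\}$. Put $\alpha_j:=i_j-i_{j-1}$, with $i_0:=0$.

Since $n\in I$, a tableau satisfies $\cDes(T)\subseteq I$ exactly when $\Des(T)\subseteq I$. By Equations~\eqref{eq:gessel} and~\eqref{eq:coef}, the number of such $T\in\TTT$ is
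\begin{equation}\label{eq:count}
[y^\alpha]\,(y_1+y_2+\cdots)\,\Q(A)=\sum_{j=1}^r\,[y^\alpha/y_j]\,\Q(A).
\end{equation}
On the other hand, $\cDes(H_k\sigma)\subseteq I$ forces $k=i_j$ for some $j$. The blocks of $(i_j,I)$ have lengths
\[
\beta=(\alpha_{j+1},\dots,\alpha_r,\alpha_1,\dots,\alpha_{j-1},\alpha_j-1).
\]
By Observation~\ref{obs:blocks}(2) and Equation~\eqref{eq:coef}, the number of $\sigma\in A$ with $\cDes(H_{i_j}\sigma)\subseteq I$ is $[y^\beta]\,\Q(A)$. As $\Q(A)$ is symmetric, this is the $j$th term of~\eqref{eq:count}.
\end{proof}

\section{Comparing vertical and horizontal rotations}

We now come to the equidistribution theorem and its applications.

\begin{theorem}[\cite{BER}]\label{thm:equid}
For all $J\subseteq[n-2]$,
\[
\sum_{\pi\in C_nD_{n-1,J}^{-1}}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}
=\sum_{\pi\in D_{n-1,J}^{-1}C_n}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:equid}}

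Let $S_J:=\{\sigma\in\symm_{n-1}:\Des(\sigma^{-1})\subseteq J\}$. Cut $1,2,\dots,n-1$ into intervals after each element of $J$, and give each value in the $j$th interval the label $j$. Let $M$ be the multiset of these $n-1$ labels. A permutation lies in $S_J$ exactly when values with equal labels occur in it in increasing order. Replacing values by labels is therefore a bijection $\sigma\mapsto w=w_1\cdots w_{n-1}$ from $S_J$ to the set of all arrangements of $M$, and
\begin{equation}\label{eq:std}
\sigma(i)<\sigma(j)\iff w_i\le w_j\qquad(1\le i<j\le n-1).
\end{equation}
The inverse bijection is the usual standardization of words.

Given $k\in I\subseteq[n]$, with blocks $B_1,\dots,B_r$, define a \emph{deal} to be a sequence of multisets $(M_1,\dots,M_r)$, called \emph{hands}, such that $|M_s|=|B_s|$ for all $s$ and the multiset sum of the hands is~$M$.

\begin{lemma}\label{lem:deal}
For $J\subseteq[n-2]$ and $k\in I\subseteq[n]$, each of the sets
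\[
\{\sigma\in S_J:\cDes(H_k\sigma)\subseteq I\}\qquad\text{and}\qquad\{\sigma\in S_J:\cDes(V_k\sigma)\subseteq I\}
\]
is in bijection with the set of deals.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:blocks}(2) and Equation~\eqref{eq:std}, the first set corresponds to the words $w$ that are concatenations of weakly increasing words of lengths $|B_1|,\dots,|B_r|$. Each deal gives exactly one such word, obtained by sorting each hand.

If $k=n$, the two sets coincide. Suppose that $k<n$, and call a position $i\ne k$ \emph{high} if $\sigma(i)>\sigma(k)$ and \emph{low} otherwise. Passing from $\sigma$ to $V_k\sigma$ moves the values at high positions below those at low positions, and keeps the relative order within each kind. By Observation~\ref{obs:blocks}(1), we thus have $\cDes(V_k\sigma)\subseteq I$ if and only if
\begin{center}
\emph{in each block, the high positions precede the low ones, and $\sigma$ increases along each kind.}
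\end{center}
Let us express this in terms of $w$, block by block, using Equation~\eqref{eq:std}.

\smallskip
\emph{The block containing $n$.} This block is $(q,\dots,n-1,n,1,\dots,p)$ for some $0\le p<k<q\le n$. Since $\sigma(n)=n$, position $n$ is high, and it has to be the last high position of the block. The condition therefore reads $\sigma(1)<\dots<\sigma(p)<\sigma(k)<\sigma(q)<\dots<\sigma(n-1)$, that is,
\begin{equation}\label{eq:special}
w_1\le\dots\le w_p\le w_k\le w_q\le\dots\le w_{n-1}.
\end{equation}

\emph{The other blocks.} Each of these is an interval of $[n-1]$ lying on one side of $k$. A position $i$ in it is high exactly when $w_i\ge b$, where $b:=w_k+1$ if the block is to the left of $k$, and $b:=w_k$ if it is to the right. The condition therefore says that $w$ is weakly increasing on the block with respect to the order
\begin{equation}\label{eq:order}
b\prec b+1\prec\cdots\prec |J|+1\prec 1\prec 2\prec\cdots\prec b-1.
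\end{equation}

Now replace the position $n$ by $k$ in its block. The blocks then partition $[n-1]$, so the letters of $w$ in the blocks form a deal. Each deal arises from exactly one word satisfying the conditions above. Indeed, there is exactly one way to arrange the hand of the modified block so that~\eqref{eq:special} holds. This determines $w_k$, and hence all the orders~\eqref{eq:order}. There is then exactly one way to sort each remaining hand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equid}]
Fix $k\in[n]$, and let $v(J,I)$ and $h(J,I)$ be the coefficients of $\bx^It^k$ on the left and on the right. They count the $\sigma\in D_{n-1,J}^{-1}$ with $\cDes(V_k\sigma)=I$ and with $\cDes(H_k\sigma)=I$, respectively. For all $J\subseteq[n-2]$ and $I\subseteq[n]$,
\[
\sum_{J'\subseteq J,\ I'\subseteq I}v(J',I')=\sum_{J'\subseteq J,\ I'\subseteq I}h(J',I').
\]
This is Lemma~\ref{lem:deal} when $k\in I$, and both sides are zero when $k\notin I$. Inclusion-exclusion gives $v=h$.
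\end{proof}

\begin{example}
Take $n=9$, $J=\{2,5\}$, $k=4$ and $I=\{1,4,7\}$. Then $M=\{1,1,2,2,2,3,3,3\}$, and the blocks are $(5,6,7)$, $(8,9,1)$ and $(2,3)$. Consider the deal $(\{1,2,3\},\{1,2,3\},\{2,3\})$.

On the horizontal side, sorting the hands gives $w=12312323$. Hence $\sigma=136247589$ and $H_4\sigma=758913624$.

On the vertical side, the second hand is placed first, as $w_1w_4w_8=123$, so $w_k=2$. The first block lies to the right of $k$ and is sorted by $2\prec3\prec1$, giving $w_5w_6w_7=231$. The third lies to the left and is sorted by $3\prec1\prec2$, giving $w_2w_3=32$. Hence $w=13222313$, $\sigma=163457289$ and $V_4\sigma=628913745$. Both rotations have all their cyclic descents in $I$.
\end{example}

\subsection{Applications of Theorem~\ref{thm:equid}}

For $\lambda\vdash n-1$, let $m_{\lambda,J}$ be the number of SYT of shape $\lambda$ with descent set $J$.

\begin{theorem}[\cite{BER}]\label{thm:vertical}
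For all $J\subseteq[n-2]$, the set $C_nD_{n-1,J}^{-1}$ is cSp and Schur-positive. More precisely,
\[
\sum_{\pi\in C_nD_{n-1,J}^{-1}}\bx^{\cDes(\pi)}=\sum_{\lambda\vdash n-1}m_{\lambda,J}\sum_{T\in\SYT(\lambda\oplus(1))}\bx^{\cDes(T)}.
\]
\end{theorem}

\begin{proof}
The Robinson--Schensted correspondence $\sigma\mapsto(P,Q)$ satisfies $\Des(\sigma^{-1})=\Des(P)$ and $\Des(\sigma)=\Des(Q)$~\cite[Lemma~7.23.1]{EC2}. Together with Equation~\eqref{eq:gessel}, this gives Gessel's formula $\Q(D_{n-1,J}^{-1})=\sum_\lambda m_{\lambda,J}s_\lambda$. The stated identity now follows from Theorem~\ref{thm:horizontal} and Theorem~\ref{thm:equid} with $t=1$. Setting $x_n=1$ in it yields $\Q(C_nD_{n-1,J}^{-1})=\sum_\lambda m_{\lambda,J}\,s_1s_\lambda$, which is Schur-positive by Pieri's rule.
\end{proof}

Theorems~\ref{thm:equid} and~\ref{thm:vertical} contain~\cite[Conjecture~10.2]{ERgrid}. The conjecture from~\cite{AGRR} follows as well.

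\begin{corollary}[\cite{BER}]
For $\emptyset\subsetneq K\subsetneq[n]$, the set of $\pi\in\symm_n$ such that $\cDes(\pi^{-1})$ is a cyclic shift of $K$ is cSp and Schur-positive.
\end{corollary}

\begin{proof}
If $\pi=c^a\sigma$ with $\sigma\in D_{n-1,J}^{-1}$, then $\cDes(\pi^{-1})=a+(J\cup\{n\})$ by Equation~\eqref{eq:shift}. So the set in question is the disjoint union of the sets $C_nD_{n-1,J}^{-1}$ for which $J\cup\{n\}$ is a cyclic shift of $K$. Both properties are preserved by disjoint unions, so Theorem~\ref{thm:vertical} applies.
\end{proof}

\end{document}
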